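\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Symmetric edge polytopes via ear decompositions]{The $\gamma$-vector of symmetric edge polytopes via ear decompositions}
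\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz wrote the $h^*$-vector of the symmetric edge polytope of a graph as a sum over Jaeger trees. We extend their formula to a multivariate identity, which expresses the whole $\gamma$-vector as a sum over the same trees. It follows that the $\gamma$-polynomial has degree at most $(|V|-1-\varphi)/2$, where $\varphi$ is the least number of even ears in an ear decomposition. Every connected graph has a subdivision with the same $\varphi$ that attains the bound. For bipartite graphs the bound is the degree of the interior polynomial. This proves one inequality in a conjecture of K\'alm\'an and T\'othm\'er\'esz, and we disprove the other.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cG=(V,E)$ is a connected simple graph and $d=|V|-1$. We write $\mathbf v$ for the unit vector of $\R^V$ that belongs to $v\in V$. The \emph{symmetric edge polytope} \cite{MHNOH} of $\cG$ is the $d$-dimensional lattice polytope
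\[P_\cG=\conv\{\pm(\mathbf u-\mathbf v)\mid uv\in E\}.\]
Its $h^*$-polynomial $h^*_\cG$ is palindromic of degree $d$. Hence there is a unique polynomial $\gamma_\cG(y)=\sum_{0\le k\le d/2}\gamma_ky^k$ with
\begin{equation}\label{eq:gamma}
h^*_\cG(t)=(1+t)^d\,\gamma_\cG\!\left(\frac{t}{(1+t)^2}\right).
\end{equation}

K\'alm\'an and T\'othm\'er\'esz \cite[Theorem 3.4]{KT} proved that $h^*_\cG$ counts certain oriented spanning trees, the Jaeger trees, by their number of \emph{tail-edges}, that is, edges pointing away from a base vertex. They later extended this to every set of trees that dissects the boundary of $P_\cG$ \cite{KT2}. They derived $\gamma_1=2(|E|-d)$ from their formula and asked for a combinatorial meaning of the other $\gamma_k$ \cite[Problem 4.10]{KT}. D'Al\`i et al.\ \cite{DJKV} found $\gamma_1$ independently and showed $\gamma_2\ge0$; see also \cite{CRV}. The whole $\gamma$-vector has been described for special classes, such as complete bipartite graphs \cite{HJM} and cycles and cones \cite{OT}. Ohsugi and Tsuchiya \cite{OT} conjectured that it is always nonnegative, but Ferroni \cite{Fer} found counterexamples. A formula for all graphs must therefore involve signs.

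In this paper we give such a formula. List the vertices as $v_0,\dots,v_d$, where $v_0$ is the base vertex. Cut each tree $T$ into \emph{branches}: the $i$th branch is the path that joins $v_i$ to the subtree spanned by $v_0,\dots,v_{i-1}$. Suppose that it has $p_i(T)$ tail-edges and $q_i(T)$ other edges. Our main result is the following.

\begin{customthm}{\ref{thm:main}}
Let $\cT$ be the set of Jaeger trees of $\cG$, or any other dissecting tree set. Then, for indeterminates $z_1,\dots,z_d$,
\[\sum_{T\in\cT}\prod_{i=1}^d\bigl(t^{p_i(T)}+z_i\,t^{q_i(T)}\bigr)=h^*_\cG(t)\prod_{i=1}^d(1+z_i).\]
\end{customthm}

The theorem of K\'alm\'an and T\'othm\'er\'esz is the case $z_1=\dots=z_d=0$. There each tree contributes a monomial, and palindromicity appears only after summing. If we put $z_1=\dots=z_d=-t$ instead, then each tree contributes a palindromic polynomial to $h^*_\cG$. This yields
\[\gamma_\cG(y)=\sum_{T\in\cT}\prod_{i=1}^dW_{p_i(T),q_i(T)}(y),\]
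with explicit polynomials $W_{p,q}$ (Theorem \ref{thm:gamma}). Thus every $\gamma_k$ is a signed count of Jaeger trees decorated with dominoes.

The branches of a tree extend to an ear decomposition of $\cG$. This links $P_\cG$ to a parameter from matching theory, the least number $\varphi(\cG)$ of even ears in an ear decomposition, which was studied by Frank \cite{Frank}. An \emph{odd subdivision} of $\cG$ is obtained by replacing each edge with a path of odd length, possibly $1$.

\begin{customthm}{\ref{thm:degree}}
For every connected graph $\cG$, we have $\deg\gamma_\cG\le(d-\varphi(\cG))/2$. Moreover, the greatest common divisor of the $h^*$-polynomials of all odd subdivisions of $\cG$ is exactly $(1+t)^{\varphi(\cG)}$.
\end{customthm}

For a bipartite graph, K\'alm\'an and T\'othm\'er\'esz conjectured that $\gamma_\cG$ has the same degree as the interior polynomial $I_\cG$, and that $\gamma_\cG$ determines $I_\cG$ \cite[Conjectures 5.4 and 5.5]{KT}. We settle both conjectures in Section \ref{sec:interior}. The inequality $\deg\gamma_\cG\le\deg I_\cG$ always holds, and it becomes an equality after a suitable odd subdivision. However, it is strict for a planar graph on $58$ vertices, and the difference is unbounded. The second conjecture fails for a pair of graphs on $8$ and $9$ vertices.

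Finally, Theorem \ref{thm:degree} shows that $h^*_\cG(-1)=0$ unless $\cG$ is factor-critical. In Section \ref{sec:critical} we show that the value can vanish for a factor-critical graph too, and that computing it is $\#\mathrm P$-hard. So the exponential time algorithm of \cite{KT} cannot be replaced by a polynomial one unless $\mathrm{FP}=\#\mathrm P$.

\section{Preparations}

\subsection{Dissections and Ehrhart theory}

The $h^*$-polynomial of a $d$-dimensional polytope $P$ with vertices in $\Z^V$ is $(1-t)^{d+1}\sum_{k\ge0}|kP\cap\Z^V|\,t^k$. Let $L=L_\cG$ be the lattice of vectors in $\Z^V$ with coordinate sum $0$. For an oriented edge $e=\overrightarrow{uv}$, put $\bx_e=\mathbf v-\mathbf u$. If $T$ is a spanning tree with oriented edges, then the vectors $\bx_e$, $e\in T$, form a basis of $L$. We refer to coordinates in this basis as \emph{$T$-coordinates}.

A set $\cT$ of oriented spanning trees is a \emph{dissecting tree set} \cite{KT2} if the simplices $\conv\{\bx_e\mid e\in T\}$, $T\in\cT$, have disjoint relative interiors and their union is the boundary of $P_\cG$. The Jaeger trees associated with any ribbon structure form such a set \cite[Theorem 3.3]{KT}. We need no other property of them.

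Let $\|\cdot\|$ be the norm on the real span of $L$ whose unit ball is $P_\cG$. Every $x\in L$ has nonnegative integer $T$-coordinates for some $T\in\cT$, and then $\|x\|$ is their sum. So $\|x\|$ is the least number of vertices of $P_\cG$, with repetition, that add up to $x$, and
\begin{equation}\label{eq:growth}
h^*_\cG(t)=(1-t)^d\sum_{x\in L}t^{\|x\|}.
\end{equation}

The next lemma is the half-open decomposition of K\"oppe and Verdoolaege \cite{KV}. It was applied to symmetric edge polytopes, with various choices of $\xi$, in \cite{HJM,KT2}.

\begin{lemma}\label{l:halfopen}
Let $\xi$ be a vector in the real span of $L$ that has no zero $T$-coordinate for any $T\in\cT$. Let $T^+$ be the set of edges of $T$ at which the coordinate of $\xi$ is positive. Then $L$ is the disjoint union of the sets
\[L_T=\Bigl\{\sum_{e\in T}m_e\bx_e\Bigm| m_e\in\Z_{\ge0},\text{ and }m_e\ge1\text{ for }e\in T^+\Bigr\},\qquad T\in\cT,\]
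and $h^*_\cG(t)=\sum_{T\in\cT}t^{|T^+|}$.
\end{lemma}

\begin{proof}
Let $x\in L$. For small $\eta>0$, the $T$-coordinates of $x-\eta\xi$ are nonzero for all $T\in\cT$, and their signs do not depend on $\eta$. The cones over our simplices cover the space and have disjoint interiors, so the signs are all positive for exactly one $T$. They are all positive if and only if $x\in L_T$. Finally, $L_T$ contributes $t^{|T^+|}$ to the right side of \eqref{eq:growth}.
\end{proof}

Loops and parallel edges do not affect $P_\cG$, and we ignore them when an operation creates them. By \eqref{eq:growth}, gluing two graphs at a vertex multiplies their $h^*$-polynomials, and a single edge has $h^*=1+t$. For cycles we have, by \cite{OT} (see also \cite[Section 6.2]{KT}),
\begin{equation}\label{eq:cycle}
\gamma_{C_n}(y)=\sum_{0\le j\le(n-1)/2}\binom{2j}{j}y^j.
\end{equation}
By \eqref{eq:gamma}, the multiplicity of $-1$ as a root of $h^*_\cG$ is $d-2\deg\gamma_\cG$.

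\subsection{Ear decompositions}

Fix a base vertex $v_0$.

\begin{defn}
An \emph{ear} attached to a set $U\subset V$ is a walk $u,x_1,\dots,x_k,u'$ in $\cG$, where $k\ge1$, the \emph{ends} $u,u'$ lie in $U$, and the \emph{inner vertices} $x_1,\dots,x_k$ are distinct and lie outside $U$. The ear is \emph{even} or \emph{odd} according to its length $k+1$.

An \emph{ear decomposition} is a sequence of ears, each attached to the set formed by $v_0$ and the inner vertices of the earlier ears, such that every vertex other than $v_0$ is an inner vertex of some ear. We let $\varphi(\cG)$ be the least number of even ears in an ear decomposition.
\end{defn}

We allow $u=u'$. In particular, we allow the \emph{pendant ear} $u,x_1,u$, which uses one edge twice. Thus $\varphi(\cG)$ is the parameter of Frank \cite{Frank} for the graph in which each edge of $\cG$ is doubled. Frank showed that it can be computed in polynomial time. It does not depend on $v_0$; this also follows from Theorem \ref{thm:degree}, whose proof works with any fixed $v_0$. By a theorem of Lov\'asz \cite{Lov}, $\varphi(\cG)=0$ if and only if $\cG$ is \emph{factor-critical}, meaning that $\cG-v$ has a perfect matching for every vertex $v$.

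\section{Branches and the $\gamma$-vector}\label{sec:formula}

List the vertices as $v_0,v_1,\dots,v_d$ so that each $v_i$ with $i\ge1$ has an earlier neighbor. An edge of an oriented spanning tree is a \emph{tail-edge} if it points away from $v_0$ in the tree, and a \emph{head-edge} otherwise.

\begin{defn}
For an oriented spanning tree $T$, let $T_i$ be its smallest subtree that contains $v_0,\dots,v_i$. For $1\le i\le d$, the $i$th \emph{branch} of $T$ is $B_i=E(T_i)-E(T_{i-1})$. We denote by $p_i(T)$ and $q_i(T)$ the numbers of tail-edges and head-edges in $B_i$.
\end{defn}

The branch $B_i$ is empty if $v_i\in T_{i-1}$. Otherwise it is a path from $T_{i-1}$ to $v_i$. The branches partition the $d$ edges of $T$.

\begin{thm}\label{thm:main}
For any dissecting tree set $\cT$ of $\cG$ and indeterminates $z_1,\dots,z_d$,
\[\sum_{T\in\cT}\prod_{i=1}^d\bigl(t^{p_i(T)}+z_i\,t^{q_i(T)}\bigr)=h^*_\cG(t)\prod_{i=1}^d(1+z_i).\]
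\end{thm}

We first deduce the formula for the $\gamma$-vector. Put
\[F_m(y)=\sum_{0\le j\le m/2}\binom{m-j}{j}(-y)^j,\qquad
W_{p,q}(y)=\begin{cases}
y^p\,F_{q-p}(y)&\text{if }p\le q,\\
0&\text{if }p=q+1,\\
-y^{q+1}F_{p-q-2}(y)&\text{if }p\ge q+2.
\end{cases}\]

\begin{thm}\label{thm:gamma}
For any dissecting tree set $\cT$ of $\cG$,
\[\gamma_\cG(y)=\sum_{T\in\cT}\prod_{i=1}^dW_{p_i(T),q_i(T)}(y).\]
\end{thm}

\begin{proof}
Let $y=t/(1+t)^2$. Then $1+t+\dots+t^m=(1+t)^mF_m(y)$, because the two sides agree for $m=0,1$ and both satisfy $s_m=(1+t)s_{m-1}-ts_{m-2}$. In each of the three cases, it follows that
\[\frac{t^p-t^{q+1}}{1-t}=(1+t)^{p+q}\,W_{p,q}(y).\]
Now put $z_1=\dots=z_d=-t$ in Theorem \ref{thm:main}, divide by $(1-t)^d$, and use $\sum_i(p_i(T)+q_i(T))=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $S\subseteq\{1,\dots,d\}$. Let $\sigma_i=-1$ for $i\in S$ and $\sigma_i=1$ otherwise. For small $\varepsilon>0$, take
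\[\xi=\sum_{i=1}^d\sigma_i\,\varepsilon^i\,(\mathbf v_i-\mathbf v_0).\]
Let $T\in\cT$. The $T$-coordinates of $\mathbf v_i-\mathbf v_0$ are $1$ at the tail-edges of the path from $v_0$ to $v_i$, they are $-1$ at its head-edges, and they are $0$ elsewhere. An edge $e\in B_i$ lies on this path, and it lies on no path from $v_0$ to an earlier vertex. Hence the coordinate of $\xi$ at $e$ has sign $\sigma_i$ if $e$ is a tail-edge, and sign $-\sigma_i$ if $e$ is a head-edge. Lemma \ref{l:halfopen} gives
\[h^*_\cG(t)=\sum_{T\in\cT}\ \prod_{i\notin S}t^{p_i(T)}\prod_{i\in S}t^{q_i(T)}.\]
Multiply by $\prod_{i\in S}z_i$ and sum over all $S$.
\end{proof}

Theorem \ref{thm:gamma} can be read as a signed count. Discard the trees that have a branch with $p_i=q_i+1$. In each remaining tree, give the $i$th branch a row of $|p_i-q_i-1|-1$ cells. Place disjoint dominoes in these rows, $k-\sum_i\min\{p_i,q_i+1\}$ of them in total. Assign a factor $-1$ to each domino and to each branch with $p_i>q_i$. Then $\gamma_k$ is the signed number of these configurations, since $j$ dominoes fit in a row of $m$ cells in $\binom{m-j}{j}$ ways.

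\begin{ex}
Let $v_0,\dots,v_4$ be the vertices of $C_5$ in cyclic order, and put $v_5=v_0$. A Jaeger tree is obtained by deleting an edge $v_av_{a+1}$ and orienting two of the other edges in each cyclic direction. The first $a$ branches are single edges. Since $W_{1,0}=0$, the tree contributes only if they are all head-edges, which forces $a\le2$. The remaining edges then form one branch with $(p,q)=(2-a,2)$. Hence
\[\gamma_{C_5}=6W_{2,2}+3W_{1,2}+W_{0,2}=6y^2+3y+(1-y)=1+2y+6y^2.\]
\end{ex}

\begin{remark}
Both theorems extend, with the same proofs, to regular matroids. Take the convex hull of the columns of a totally unimodular matrix of rank $d$ and their negatives, and dissect its boundary using its vertices. Replace the vectors $\mathbf v_i-\mathbf v_0$ by independent columns $f_1,\dots,f_d$. For a simplex $T$ of the dissection, let $B_i$ consist of the vertices of $T$ that occur in the expansion of $f_i$ but of no earlier $f_j$. Let $p_i$ and $q_i$ count those with positive and negative coefficient in $f_i$.
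\end{remark}

\section{The degree of $\gamma_\cG$}\label{sec:degree}

\begin{thm}\label{thm:degree}
For every connected graph $\cG$, we have
\begin{equation}\label{eq:bound}
\deg\gamma_\cG\le\frac{d-\varphi(\cG)}{2}.
\end{equation}
Moreover, the greatest common divisor of the $h^*$-polynomials of all odd subdivisions of $\cG$ is exactly $(1+t)^{\varphi(\cG)}$. Some odd subdivision $\cG'$ has $\varphi(\cG')=\varphi(\cG)$ and attains equality in \eqref{eq:bound}.
\end{thm}

Note that \eqref{eq:bound} is equivalent to $(1+t)^{\varphi(\cG)}\mid h^*_\cG$. We prove it at once, and devote the rest of the section to the other two claims.

\begin{proof}[Proof of \eqref{eq:bound}]
Let $T\in\cT$. Extend each nonempty branch $B_i$ by an edge from $v_i$ to an earlier vertex. The result is an ear attached to $V(T_{i-1})$, whose inner vertices are the $|B_i|$ vertices of $T_i$ outside $T_{i-1}$. These ears form an ear decomposition. Therefore at least $\varphi(\cG)$ branches have an odd number of edges. Since $\deg W_{p,q}\le\lfloor(p+q)/2\rfloor$, the term of $T$ in Theorem \ref{thm:gamma} has degree at most $(d-\varphi(\cG))/2$.
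\end{proof}

\subsection{Gluing along two vertices}

A \emph{network} $N$ is a connected graph with two distinct vertices $u,v$ chosen as \emph{terminals}. Let $N$ have $d+1$ vertices, put $\delta=\mathbf v-\mathbf u$, and define the \emph{slope} of $x\in L_N$ as $\lambda(x)=\|x+\delta\|-\|x\|$. By convexity, $\lambda(x-\delta)\le\lambda(x)$. For $j\in\Z$, define the power series
\[a_N(j)=(1-t)^{d-1}\sum_{x:\ \lambda(x-\delta)<j\le\lambda(x)}t^{\|x\|},\qquad
b_N(j)=(1-t)^{d}\sum_{x:\ \lambda(x)=j}t^{\|x\|}.\]
The \emph{series connection} $N_1N_2$ identifies the second terminal of $N_1$ with the first terminal of $N_2$, and keeps the other two as terminals. The \emph{parallel connection} $N_1\parallel N_2$ identifies the corresponding terminals. Let $R_n$ be the path of length $n$, with its ends as terminals. We write $[j]=(1-t^j)/(1-t)$.

\begin{lemma}\label{l:network}
Let $N$ be a network whose terminals are at distance $D$.
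\begin{itemize}
\item[(i)] All $a_N(j)$ and $b_N(j)$ are polynomials, and $h^*_N=\sum_jb_N(j)$. We have $b_N(j)=0$ unless $|j|\le D$, and $a_N(j)=0$ unless $-D<j\le D$.
\item[(ii)] We have $a_N(j)-a_N(j+1)=[j]\,b_N(j)$, as well as $a_N(1-j)=a_N(j)$ and $b_N(-j)=t^jb_N(j)$.
\item[(iii)] The polynomial $a_N(0)=a_N(1)$ is the $h^*$-polynomial of the graph obtained by identifying the terminals.
\item[(iv)] If $N=N_1N_2$, then $b_N(j)=\sum_ib_{N_1}(i)\,b_{N_2}(j-i)$. In particular, the nonzero values of $b_{R_n}$ are $b_{R_n}(n-2p)=\binom npt^p$ for $0\le p\le n$.
\item[(v)] If $N=N_1\parallel N_2$, then $a_N(j)=a_{N_1}(j)\,a_{N_2}(j)$ and
\[b_N(j)=b_{N_1}(j)\,a_{N_2}(j)+a_{N_1}(j+1)\,b_{N_2}(j).\]
\end{itemize}
\end{lemma}

For parallel paths of equal length, a formula of the shape (v) was found by Ferroni \cite[Proposition 2.1]{Fer}.

\begin{proof}
We begin with (ii). The indicator function of $\lambda(x-\delta)<j\le\lambda(x)$ is that of $\lambda(x)\ge j$ minus that of $\lambda(x-\delta)\ge j$. Hence $a_N(j)-a_N(j+1)$ counts the points of slope $j$ minus their translates by $\delta$. The translation raises the norm by $j$, which gives the first identity. The other two follow from the substitutions $x\mapsto-x$ and $x\mapsto-x-\delta$.

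(i) The vanishing statements hold because $|\lambda(x)|\le\|\delta\|=D$, and the formula for $h^*_N$ is \eqref{eq:growth}. Apply Lemma \ref{l:halfopen} with $\xi$ close to $-\delta$. The $T$-coordinates of $\delta$ are $0$ and $\pm1$, and the edges with coordinate $-1$ lie in $T^+$. So for $x\in L_T$, both $x$ and $x+\delta$ have nonnegative $T$-coordinates, and $\lambda(x)$ is the sum of the $T$-coordinates of $\delta$. Thus $\lambda$ is constant on $L_T$, and $b_N(j)$ is a sum of monomials $t^{|T^+|}$. By (ii), the power series $a_N(j)$ equals the Laurent polynomial $\sum_{i\ge j}[i]\,b_N(i)$, so it is a polynomial as well.

(iii) On each coset of $\Z\delta$, the norm is a convex function that tends to infinity in both directions. The sums in $a_N(0)$ and $a_N(1)$ pick out its first and its last minimum point, respectively. The cosets form the lattice of the graph with identified terminals, and the minimum is the norm in that lattice.

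(iv) Here $L_N=L_{N_1}\oplus L_{N_2}$, and both norms and slopes add. For a single edge, $b_{R_1}(1)=1$ and $b_{R_1}(-1)=t$.

(v) Here $L_N=L_{N_1}+L_{N_2}$ and $L_{N_1}\cap L_{N_2}=\Z\delta$. So the cosets of $\Z\delta$ in $L_N$ correspond to pairs of cosets $x_s+\Z\delta\subseteq L_{N_s}$, $s=1,2$. Fix such a pair. Let $f_s(k)$ be the norm of $x_s+k\delta$ in $N_s$, and let $f(k)$ be the norm of $x_1+x_2+k\delta$ in $N$. Then
\[f(k)=\min\{f_1(k_1)+f_2(k_2)\mid k_1,k_2\in\Z,\ k_1+k_2=k\}.\]
For $r\in\R$, let $M(r)\subseteq\Z$ be the possibly empty set of minimum points of $f(k)-rk$, and define $M_s(r)$ likewise. The displayed formula gives $M(r)=M_1(r)+M_2(r)$, and $f(k_1+k_2)=f_1(k_1)+f_2(k_2)$ whenever $k_s\in M_s(r)$ for $s=1,2$.

By convexity, the points of the coset counted in $a_N(j)$ correspond to $M(j-\frac12)$. This set has at most one element, and the same holds for $N_1$ and $N_2$. Since the dimensions satisfy $d-1=(d_1-1)+(d_2-1)$, we obtain $a_N(j)=a_{N_1}(j)a_{N_2}(j)$. For $j\ne0$, the formula for $b_N(j)$ now follows from (ii).

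For $j=0$, suppose that $f_s$ takes its minimum $m_s$ at $\ell_s+1$ consecutive points. Its coset then contributes $\ell_st^{m_s}$ to the sum in $b_{N_s}(0)$, and $t^{m_s}$ to the sums in $a_{N_s}(0)$ and $a_{N_s}(1)$. The coset in $L_N$ contributes $(\ell_1+\ell_2)t^{m_1+m_2}$ to the sum in $b_N(0)$, as required.
\end{proof}

\subsection{Odd subdivisions}

Two more lemmas are needed. For $t_0\in\mathbb C$, let $\ord_{t_0}f$ be the multiplicity of $t_0$ as a root of $f$.

\begin{lemma}\label{l:longear}
Let $u,v$ be vertices, possibly equal, of a connected graph $\cH$. Let $\cH_n$ be obtained by joining them with a new path of length $n$. For any $t_0\in\mathbb C$ and $\epsilon\in\{0,1\}$, there are infinitely many $k$ such that
\[\ord_{t_0}h^*_{\cH_{2k+1+\epsilon}}\le\ord_{t_0}\bigl((1+t)^\epsilon h^*_\cH\bigr).\]
\end{lemma}

\begin{proof}
As $h^*(0)=1$, we may assume $t_0\ne0$. Put $n=2k+1+\epsilon$, where $k$ is large. We claim that
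\begin{equation}\label{eq:addear}
h^*_{\cH_n}=h^*_\cH\,h^*_{C_n}+t^k\sum_ic_i(t)\binom{n}{k+i}
\end{equation}
for finitely many Laurent polynomials $c_i$ that do not depend on $k$. If $u=v$, take all $c_i=0$. Otherwise, Lemma \ref{l:network} gives
\[h^*_{\cH_n}=\sum_{|j|\le D}\bigl(b_\cH(j)\,a_{R_n}(j)+a_\cH(j+1)\,b_{R_n}(j)\bigr),\]
where $D$ is the distance of $u$ and $v$ in $\cH$. By parts (ii) and (iii), $a_{R_n}(j)$ differs from $a_{R_n}(0)=h^*_{C_n}$ by a sum of terms $\pm[i]\,b_{R_n}(i)$ with $|i|\le D$. Parts (i) and (iv) now give \eqref{eq:addear}.

By \eqref{eq:cycle}, we have $h^*_{C_n}=(1+t)^\epsilon s_k(t)$, where
\begin{equation}\label{eq:rec}
s_k(t)=(1+t)^2s_{k-1}(t)+\binom{2k}{k}t^k.
\end{equation}
Consider also the ratios
\[r_i(k)=\binom{n}{k+i}\Big/\binom{2k}{k}=\frac{(2k+1+\epsilon)!}{(2k)!}\cdot\frac{k!}{(k+i)!}\cdot\frac{k!}{(k+1+\epsilon-i)!}.\]
Each of them is a rational function of $k$ that has poles only at integers, is bounded as $k\to\infty$, and vanishes at $k=-\frac12$.

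Let $m=\ord_{t_0}((1+t)^\epsilon h^*_\cH)$, and suppose that $\ord_{t_0}h^*_{\cH_n}>m$ for all large $k$. Divide \eqref{eq:addear} by $\binom{2k}{k}t^k$ and take the Taylor coefficient of $(t-t_0)^m$. We find that $s_k(t_0)\big/\bigl(\binom{2k}{k}t_0^k\bigr)=r(k)$ for all large $k$, where $r$ is a fixed linear combination of the $r_i$. Then \eqref{eq:rec} yields the identity of rational functions
\[r(k)=1+\frac{(1+t_0)^2}{t_0}\cdot\frac{k}{2(2k-1)}\,r(k-1).\]
If $r$ had poles, then the right side would be regular at the smallest of them. So $r$ is a polynomial. It is bounded and vanishes at $-\frac12$, hence $r=0$. This contradicts the identity.
\end{proof}

\begin{lemma}\label{l:subdiv}
If $\cG'$ is an odd subdivision of $\cG$ with the same base vertex, then $\varphi(\cG')\ge\varphi(\cG)$.
\end{lemma}

\begin{proof}
It suffices to treat the case when one edge $uv$ is replaced by a path $u,x,y,v$. We turn an ear decomposition of $\cG'$ into one of $\cG$ without increasing the number of even ears. Note that on an ear with at least two inner vertices, each inner vertex lies between two different vertices.

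If $x$ and $y$ are inner vertices of the same ear, then this ear contains the path $u,x,y,v$, and no other ear meets $x$ or $y$. Replace the path by the edge $uv$, and discard the ear if no inner vertex remains. No parity changes.

Otherwise, we may assume that the ear with inner vertex $x$ comes before the ear with inner vertex $y$. Then the former is $u,x,u$, and we discard it. If the latter has no other inner vertex, we discard it too. If it has, then up to reversal it starts with $x,y,v$, and we let it start with $u,v$ instead. Wherever another ear has $y$ as an end, we replace that end by $u$. At least one even ear was discarded, and at most one ear changed its parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We have already proved \eqref{eq:bound}. Together with Lemma \ref{l:subdiv}, it shows that $(1+t)^{\varphi(\cG)}$ divides $h^*_{\cG'}$ for every odd subdivision $\cG'$.

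Fix $t_0\in\mathbb C$ and an ear decomposition of $\cG$ with $\varphi(\cG)$ even ears. Build $\cG$ from $v_0$ by adding the ears in order, and then the unused edges, each as a path of length $1$. We build $\cG'$ alongside. For a pendant ear we add the same pendant edge, which multiplies $h^*$ by $1+t$. At every other step we add a longer path of the same parity, with its length chosen by Lemma \ref{l:longear}, and we regard it as an odd subdivision of the original path. The resulting odd subdivision $\cG'$ satisfies
\[\ord_{t_0}h^*_{\cG'}\le\ord_{t_0}(1+t)^{\varphi(\cG)}.\]
As $t_0$ was arbitrary, this determines the greatest common divisor. For $t_0=-1$ we get $\varphi(\cG)\le\varphi(\cG')\le\ord_{-1}h^*_{\cG'}\le\varphi(\cG)$, which proves the last claim.
\end{proof}

\section{Comparing $\gamma$-polynomials with interior polynomials}\label{sec:interior}

Let $G$ be an orientation of $\cG$. Its \emph{interior polynomial} $I_G$ is the $h^*$-polynomial of $\conv(\{0\}\cup\{\bx_e\mid e\in G\})$. A \emph{dijoin} is a set of edges that meets every directed cut. Equivalently, adding reversed copies of these edges makes $G$ strongly connected. We use the following result of K\'alm\'an and T\'othm\'er\'esz \cite[Theorem 1.1]{KT3}: if $\nu(G)$ is the least size of a dijoin, then
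\begin{equation}\label{eq:degI}
\deg I_G=d-\nu(G).
\end{equation}
If $\cG$ is bipartite, a \emph{standard orientation} $G$ directs all edges from one vertex class to the other, and $I_\cG=I_G$. In this case the polytope above is a pyramid of lattice height one over the facet $\mathcal Q_G=\conv\{\bx_e\mid e\in G\}$ of $P_\cG$. So $I_\cG$ is also the $h^*$-polynomial of $\mathcal Q_G$, which is the definition used in \cite{KT}.

\subsection{The inequality}

\begin{thm}\label{thm:interior}
We have $\deg\gamma_\cG\le\deg I_G$ for every connected graph $\cG$ and every orientation $G$ of it. If $\cG$ is bipartite, then
\[\deg\gamma_\cG\le\deg I_\cG=\frac{d-\varphi(\cG)}{2},\]
and $\deg\gamma_{\cG'}=\deg I_{\cG'}$ for some odd subdivision $\cG'$ of $\cG$.
\end{thm}

\begin{proof}
Odd subdivisions of bipartite graphs are bipartite. So by Theorem \ref{thm:degree} and \eqref{eq:degI}, it suffices to show that $\nu(G)\le(d+\varphi(\cG))/2$, with equality for a standard orientation. This relation goes back to \cite{Frank,FST}; we include a direct argument. If an ear decomposition has ears of lengths $\ell_1,\ell_2,\dots$, and $m$ of them are even, then $\sum_i\lfloor\ell_i/2\rfloor=(d+m)/2$.

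An ear of length $\ell$ becomes a directed walk after adding reversed copies of at most $\lfloor\ell/2\rfloor$ edges. Doing so for all ears of an optimal decomposition makes $G$ strongly connected. This proves the inequality.

Now let $G$ be standard, with edges directed from the class $X$ to the class $Y$. Let $K$ be a dijoin, and add the reversed copies of its edges. The resulting digraph has an ear decomposition into directed walks: repeatedly take an edge that leaves the current vertex set, and return along a shortest directed path. An ear of length $\ell$ makes at least $\lfloor\ell/2\rfloor$ steps from $Y$ to $X$. Each such step uses a reversed copy, and no copy is used twice. Hence $|K|\ge(d+\varphi(\cG))/2$.
\end{proof}

\subsection{Failure of equality}

Like the examples of Ferroni \cite{Fer}, our example is built from parallel paths. Let $\Theta_n$ be the parallel connection of five copies of $R_n$.

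\begin{thm}\label{thm:counter}
The graph
\[\cG=R_3\parallel(R_3\Theta_2)\parallel(R_1\Theta_{10})\]
is planar and bipartite, has $58$ vertices, and satisfies $\deg\gamma_\cG\le23$ and $\deg I_\cG\ge24$. The difference $\deg I-\deg\gamma$ is unbounded on connected bipartite graphs.
\end{thm}

We expand around $t=-1$. Put $\tau=1+t$. For $i\ge0$, we have $[2i+1]\equiv1\pmod\tau$ and $[2i]\equiv i\tau\pmod{\tau^2}$.

\begin{lemma}\label{l:edge}
Let $M$ be a network such that $b_M(j)$ vanishes for odd $j$ and is divisible by $\tau^r$ for all $j$. Let $N=R_1M$. Then $b_N(j)$ vanishes for even $j$, and for $i\ge0$,
\[a_N(2i)=a_N(2i+1)\equiv b_M(2i)\pmod{\tau^{r+1}}.\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:network}, we have $b_N(j)=b_M(j-1)+t\,b_M(j+1)$ and
\[a_N(2i)=a_N(2i+1)=\sum_{l\ge i}[2l+1]\bigl(b_M(2l)+t\,b_M(2l+2)\bigr).\]
Modulo $\tau^{r+1}$, the sum telescopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
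The graph is series-parallel, hence planar. Its three parts have $2$, $8$ and $46$ nonterminal vertices, so $d=57$. Each part is bipartite, and they join the terminals by paths of lengths $3$, $5$ and $11$. So $\cG$ is bipartite.

Take a terminal as $v_0$. There is an ear decomposition consisting of a cycle of length $14$, a path of length $5$, four paths of length $2$ and four paths of length $10$. Thus $\varphi(\cG)\le9$, and $\deg I_\cG\ge24$ by Theorem \ref{thm:interior}.

We now apply Lemma \ref{l:network}. For even $n$, all $a_{R_n}(j)$ are divisible by $\tau$, by parts (ii) and (iv). By part (v), $b_{\Theta_n}(j)$ vanishes for odd $j$ and is always divisible by $\tau^4$. Moreover,
\[b_{\Theta_n}(0)=5\,b_{R_n}(0)\,a_{R_n}(0)^4,\qquad \tau\,b_{\Theta_n}(2)=a_{R_n}(2)^5-a_{R_n}(3)^5.\]
For $R_2$ we have $a(0)=a(2)=\tau$, $a(3)=0$, and $b(0)\equiv-2\pmod\tau$. For $R_{10}$, the values $b(10),b(8),\dots,b(0)$ are $1,-10,45,-120,210,-252$ modulo $\tau$. Hence, modulo $\tau^2$,
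\[a_{R_{10}}(3)\equiv(5-40+135-240)\tau=-140\tau,\qquad a_{R_{10}}(0)=a_{R_{10}}(2)\equiv70\tau.\]
This gives the following values. In each row, all $b_M(j)$ are divisible by $\tau^r$, and the entries are taken modulo $\tau^{r+1}$.
\[\begin{array}{c|c|cc}
M&r&b_M(0)&b_M(\pm2)\\\hline
R_2&0&-2&1\\
\Theta_2&4&-10\,\tau^4&\tau^4\\
R_2\Theta_2&4&22\,\tau^4&-12\,\tau^4\\
\Theta_{10}&4&-18\cdot70^5\,\tau^4&33\cdot70^5\,\tau^4
\end{array}\]
The third row is the convolution of the first two.

The three parts of $\cG$ are $R_1M$ for $M=R_2$, $R_2\Theta_2$ and $\Theta_{10}$. By Lemmas \ref{l:edge} and \ref{l:network}(v), modulo $\tau^9$ we have
\begin{align*}
a_\cG(1)&\equiv(-2)\cdot22\cdot(-18)\cdot70^5\tau^8=792\cdot70^5\tau^8,\\
a_\cG(3)&\equiv1\cdot(-12)\cdot33\cdot70^5\tau^8=-396\cdot70^5\tau^8.
\end{align*}
Also, $b_\cG(j)$ vanishes unless $j\in\{\pm1,\pm3\}$. By Lemma \ref{l:network}(ii), we have $b_\cG(1)=a_\cG(1)-a_\cG(3)$ and $b_\cG(3)=a_\cG(3)/[3]$. Therefore
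\[h^*_\cG=(1+t)\,b_\cG(1)+(1+t^3)\,b_\cG(3)=\tau\left(a_\cG(1)-\frac{2t}{1+t+t^2}\,a_\cG(3)\right).\]
The fraction equals $-2$ at $t=-1$, and $792-2\cdot396=0$. So $\tau^{10}$ divides $h^*_\cG$. Thus $57-2\deg\gamma_\cG\ge10$, which means $\deg\gamma_\cG\le23$.

Finally, glue $m$ copies of $\cG$ at $v_0$. The result has $\deg\gamma\le23m$. It also has $\varphi\le9m$, and hence $\deg I\ge24m$.
\end{proof}

\begin{remark}
As a check on these rules, apply them to $\Theta_8$. Modulo $\tau^2$, the values $a_{R_8}(2),a_{R_8}(4),\dots,a_{R_8}(10)$ are $\alpha_1\tau,\dots,\alpha_5\tau$, where $(\alpha_i)=(-20,36,-20,4,0)$. The coefficient of $\tau^4$ in $h^*_{\Theta_8}$ is then
\[5\cdot70\cdot20^4+2\sum_{i=1}^4\frac{\alpha_i^5-\alpha_{i+1}^5}{i}=-9799680.\]
This is the value of $\gamma_{16}$ found in \cite{Fer}.
\end{remark}

\subsection{Equal $\gamma$-polynomials}

We will need an elementary count of $\gamma_2$; compare \cite{CRV,DJKV}. For any $\cG$, let $g=|E|-d$, and let $c$ be the number of $4$-cycles. Let $w$ be $\sum_v\binom{\deg v}{2}$ minus the number of unordered pairs of vertices at distance $2$. Then
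\begin{equation}\label{eq:gamma2}
\gamma_1=2g,\qquad\gamma_2=2g(g+2)-2c-2w.
\end{equation}
Indeed, there are $2|E|^2$ unordered pairs, with repetition, of oriented edges that are not opposite to each other. Of these, $2\sum_v\binom{\deg v}{2}$ are directed paths, and their sums give one point of norm $2$ for each ordered pair of vertices at distance $2$. The other pairs give further points of norm $2$. These are distinct, except for one coincidence for each of the two alternating orientations of each $4$-cycle. So $L$ has $2|E|$ points of norm $1$ and $2|E|^2-2c-2w$ points of norm $2$. By \eqref{eq:gamma} and \eqref{eq:growth}, these numbers equal $2d+\gamma_1$ and $2d^2+(2d-2)\gamma_1+\gamma_2$, which proves \eqref{eq:gamma2}.

\begin{prop}\label{prop:determine}
Let $\cG_1$ be $K_{3,5}$ minus an edge. Let $\cG_2$ be $K_{3,6}$ minus three edges at one vertex of the smaller class. Then $\gamma_{\cG_1}=\gamma_{\cG_2}=1+14y+30y^2$, but $I_{\cG_1}\ne I_{\cG_2}$.
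\end{prop}

\begin{proof}
In a standard orientation of either graph, the stars of the vertices of the larger class are $d-2$ disjoint directed cuts. So $\deg\gamma\le\deg I\le2$ by \eqref{eq:degI} and Theorem \ref{thm:interior}. The triple $(g,c,w)$ is $(7,22,26)$ for $\cG_1$ and $(7,21,27)$ for $\cG_2$. Now \eqref{eq:gamma2} gives the $\gamma$-polynomials.

The facet $\mathcal Q_G$ has dimension $d-1$ and is dissected into unimodular simplices. It has $|E|$ lattice points, and those of $2\mathcal Q_G$ are the $\binom{|E|+1}{2}-c$ sums of two vertices. Hence the quadratic coefficient of $I$ is $\binom{g+1}{2}-c$. This is $6$ for $\cG_1$ and $7$ for $\cG_2$.
\end{proof}

We do not know a description of the graphs that attain \eqref{eq:bound}. We also leave open the following quantitative form of Theorem \ref{thm:interior}, which holds with equality for $k\le1$.

\begin{problem}
Is $|\gamma_k|\le\binom{2k}{k}(I_\cG)_k$ for every bipartite graph $\cG$ and every $k$?
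\end{problem}

\section{Factor-critical graphs}\label{sec:critical}

By Theorem \ref{thm:degree}, the value $h^*_\cG(-1)$ is zero unless $\cG$ is factor-critical. For a factor-critical graph, $d$ is even and $h^*_\cG(-1)=(-1)^{d/2}\gamma_{d/2}$.

\begin{thm}\label{thm:critical}
There is a factor-critical graph $\cG$ on $23$ vertices with $h^*_\cG(-1)=0$. Computing $h^*_\cG(-1)$ for factor-critical graphs is $\#\mathrm P$-hard under polynomial time Turing reductions.
\end{thm}

Both claims come from subdividing a cone. Let $\cH$ be a graph, not necessarily connected, with an even number of vertices. For $A\subseteq E(\cH)$, let $\widehat A$ be the graph $(V(\cH),A)$ together with a new vertex $v_0$ joined to all others. Given integers $k_e\ge0$, let $\cG$ be obtained from $\widehat{E(\cH)}$ by replacing each $e\in E(\cH)$ with a path of length $2k_e+1$.

If $\cH$ has a perfect matching, then $\cG$ is factor-critical. Indeed, the matching gives odd cycles through $v_0$, and the remaining vertices lie on odd ears.

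\begin{lemma}\label{l:cone}
With $\pi_e=(2k_e+1)/(k_e+1)$, we have
\[h^*_\cG(-1)=\prod_{e\in E(\cH)}(-1)^{k_e}\binom{2k_e}{k_e}\cdot\sum_{A\subseteq E(\cH)}h^*_{\widehat A}(-1)\prod_{e\in A}\pi_e\prod_{e\notin A}(1-\pi_e).\]
\end{lemma}

\begin{proof}
All polynomials in this proof are evaluated at $t=-1$. Let $N$ be a network with an odd number of vertices whose terminals are at distance $2$. We apply Lemma \ref{l:network}. By part (iii), $a_N(0)=a_N(1)=0$, because a palindromic polynomial of odd degree vanishes at $-1$. Also $a_N(-1)=a_N(2)=[2]\,b_N(2)=0$. So all $a_N(j)$ vanish, and then $b_N(\pm1)=0$ by part (ii). Hence $h^*_N=b_N(0)+2b_N(2)$, and for every network $M$,
\[h^*_{N\parallel M}=b_N(0)\,a_M(0)+b_N(2)\bigl(a_M(2)+a_M(3)\bigr).\]
In particular, $h^*_{N\parallel R_1}=b_N(0)$. For $M=R_{2k+1}=R_1R_{2k}$ with $k\ge1$, Lemma \ref{l:edge} gives $a_M(0)=(-1)^k\binom{2k}{k}$ and $a_M(2)=a_M(3)=-\frac{k}{k+1}\,a_M(0)$. With $\pi=(2k+1)/(k+1)$, we obtain
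\[h^*_{N\parallel R_{2k+1}}=(-1)^k\binom{2k}{k}\bigl(\pi\,h^*_{N\parallel R_1}+(1-\pi)\,h^*_N\bigr).\]
Apply this to the subdivided edges one at a time. At each step, the rest of the graph is connected and has an odd number of vertices, and the two terminals are nonadjacent neighbors of $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $\cH=K_4$, and let $e_1,e_2,e_3,e_4$ be the edges of a $4$-cycle in cyclic order. Replace them by paths of lengths $3,5,5,9$, and leave the two diagonals as they are. Then $\cG$ is factor-critical and has $23$ vertices. The diagonals have $\pi_e=1$, so only the sets $A$ that contain them contribute in Lemma \ref{l:cone}. For these, $h^*_{\widehat A}(-1)=\gamma_2$ is given by \eqref{eq:gamma2}:
\[\begin{array}{l|c|c}
\text{edges missing from }A&(g,c,w)&\gamma_2\\\hline
\text{none}&(6,15,30)&6\\
\text{one}&(5,9,23)&6\\
\text{two opposite}&(4,5,16)&6\\
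\text{two adjacent}&(4,5,17)&4\\
\text{three}&(3,2,11)&4\\
\text{four}&(2,0,6)&4
\end{array}\]
The value is $4$ if $A$ contains neither $\{e_1,e_3\}$ nor $\{e_2,e_4\}$, and it is $6$ otherwise. So the sum in Lemma \ref{l:cone} equals
\[6-2(1-\pi_{e_1}\pi_{e_3})(1-\pi_{e_2}\pi_{e_4})=6-2\left(1-\tfrac32\cdot\tfrac53\right)\left(1-\tfrac53\cdot\tfrac95\right)=0.\]

For the second claim, we reduce from counting perfect matchings, which is $\#\mathrm P$-hard \cite{Val}. Let $\cH$ have $2n$ vertices and $m$ edges. We may assume that it has a perfect matching, since this can be tested in polynomial time. Put
\[\Phi(\pi)=\sum_{A\subseteq E(\cH)}h^*_{\widehat A}(-1)\,\pi^{|A|}(1-\pi)^{m-|A|}.\]
Taking all $k_e=k$, for $k=0,\dots,m$, gives factor-critical graphs $\cG$ of polynomial size. By Lemma \ref{l:cone}, their values $h^*_\cG(-1)$ determine $\Phi$ at $m+1$ distinct points. Hence we can find $\Phi$ by interpolation.

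If $h^*_{\widehat A}(-1)\ne0$, then by \eqref{eq:bound} the graph $\widehat A$ has an ear decomposition from $v_0$ in which all ears are odd. Pairing consecutive inner vertices on each ear gives a perfect matching of $\cH$ inside $A$. So $|A|\ge n$, with equality only if $A$ is a perfect matching. For a perfect matching $A$, the graph $\widehat A$ consists of $n$ triangles glued at $v_0$, and $h^*_{\widehat A}(-1)=(-2)^n$. Thus the coefficient of $\pi^n$ in $\Phi$ is $(-2)^n$ times the number of perfect matchings of $\cH$.
\end{proof}

\end{document}
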